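# Homomorphism Embeddings Are Hard to Invert: Graph Spectra and Weisfeiler–Leman Invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** The homomorphism counts from all cycles amount to the spectrum of a graph. Those from all graphs of treewidth at most $k$ amount to its $k$-dimensional Weisfeiler–Leman invariant. Both invariants can be computed in polynomial time, and we show that both are hard to invert.

It is NP-complete to decide whether a polynomial is the characteristic polynomial of a graph, and coNP-hard to decide whether a graph is determined by its spectrum. For every fixed $k\ge2$, it is NP-complete to recognise the $k$-dimensional Weisfeiler–Leman invariants of graphs, and coNP-hard to decide whether a graph has Weisfeiler–Leman dimension at most $k$. We also show that, for every $k\ge3$, equivalence in $k$-variable logic, with or without counting, has no polynomial-time canonical form unless $\mathsf{NP}=\mathsf{UP}$ and the polynomial hierarchy collapses. Under standard assumptions, this gives negative answers to the inversion and canonisation problems that finite model theory raised in the 1990s.

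## 1 Introduction

A graph class $\mathcal F$ embeds every graph $G$ as the vector $(\hom(F,G))_{F\in\mathcal F}$. Böker, Härtel, Runde, Seppelt, and Standke [4] began the study of the way back, from counts to graphs. They proved several hardness results for deciding whether a finite list of counts is realised by a graph. Gervens, Grohe, Härtel, and da Silva Fonseca [12] then showed that this problem is NEXP-complete.

These reductions design their own constraint graphs and leave all other counts open. They do not address the standard embeddings, for which $\mathcal F$ is a natural class and *all* counts are known. Complete information can make a difference: reconstruction from selected coloured stars is NP-hard [4], whereas the full embedding by trees can be inverted in polynomial time [24].

We treat the principal embeddings beyond trees. For cycles, the vector is equivalent to the characteristic polynomial $\chi_G$. For graphs of treewidth at most $k$, it is equivalent to the output $\mathrm{WL}_k(G)$ of the $k$-dimensional Weisfeiler–Leman algorithm [7, 8]. For such an invariant $\mathrm{inv}$, we ask whether a preimage exists and whether it is unique.

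> **Rec(inv)**
> **Input:** A string $y$.
> **Question:** Is there a graph $G$ with $\mathrm{inv}(G)=y$?

> **Ident(inv)**
> **Input:** A graph $G$.
> **Question:** Is every graph $H$ with $\mathrm{inv}(H)=\mathrm{inv}(G)$ isomorphic to $G$?

### Hearing a Graph

Two basic questions of spectral graph theory are which polynomials belong to graphs and which graphs are determined by their spectrum, cf. [6]. To our knowledge, neither was known to be hard. The obstacle is that a reduction must control *every* graph with a given spectrum. Such control is scarce: even exponentially many graphs determined by their spectrum were found only recently [19].

**Theorem 1.** *Rec($\chi$) is NP-complete and Ident($\chi$) is coNP-hard. On planar graphs of maximum degree three, Ident($\chi$) is coNP-complete.*

In the terms of [4], reconstructability is thus NP-complete when the constraints are $\hom(K_1)=n$ and the counts from $K_2,C_3,\dots,C_n$.

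### Beyond Trees

Let $\mathsf L^k$ be first-order logic with $k$ variables, and let $\mathsf C^k$ be its extension by counting quantifiers. The invariant $\mathrm{WL}_k$ describes a graph up to $\mathsf C^{k+1}$-equivalence [5]. Whether it can be inverted efficiently is the *inversion problem* for counting logic [23, 13]. Otto solved the case $k=1$ [24]. Grohe showed that the invariants for $\mathsf L^3$ have no recursive inversion [14]. His argument rests on the size of models, which counting logic fixes.

Identification is in polynomial time for $k=1$ [1, 17]. For every fixed $k\ge2$ it is P-hard, and it is in polynomial time on graphs with very small, or bounded and abelian, colour classes [10, 20]. If $k$ is part of the input, it is NP-hard [20] and, by a recent preprint, EXPTIME-complete [22]. These results leave open whether it is tractable for each fixed $k$. We show that tractability of both problems ends at $k=1$.

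**Theorem 2.** *For every fixed $k\ge2$, Rec($\mathrm{WL}_k$) is NP-complete and Ident($\mathrm{WL}_k$) is coNP-hard. It is even coNP-hard to distinguish graphs that are defined up to isomorphism by an $\mathsf L^3$-sentence from graphs that are not identified by $\mathrm{WL}_k$.*

The Weisfeiler–Leman dimension of a graph is the least $k$ for which $\mathrm{WL}_k$ identifies it. By Theorem 2, it has no polynomial-time constant-factor approximation unless $\mathsf P=\mathsf{NP}$.

### Choosing a Representative

A *canonical form* for an equivalence relation maps every graph to an equivalent graph that depends only on its class. A polynomial-time canonical form for $\mathsf L^k$- or $\mathsf C^k$-equivalence would yield a logic for the polynomial-time properties invariant under that relation. Otto found such canonical forms for $k=2$, and the *canonisation problem* asks for them for $k\ge3$ [23, 24, 13].

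Canonisation is easier than inversion, since one member of the class is given. We relate it to the following notion. A *selector* is a polynomial-time function that receives a Boolean circuit and an input it accepts, and returns an accepted input that depends only on the circuit.

**Theorem 3.** *Let $k\ge3$. If cospectrality, $\mathsf C^k$-equivalence, or $\mathsf L^k$-equivalence has a polynomial-time canonical form, then a selector exists. In that case $\mathsf{NP}=\mathsf{UP}$ and the polynomial hierarchy collapses. Conversely, a selector yields polynomial-time canonical forms for cospectrality and $\mathsf C^k$-equivalence.*

The gap between complete invariants and canonical forms was studied in the abstract by Blass and Gurevich [3] and by Fortnow and Grochow [9]. The connection to unique witnesses comes from their work.

### Techniques

In both reductions, the graphs with a prescribed invariant correspond bijectively to the solutions of a satisfiability instance.

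For spectra, we expand the characteristic polynomial in closed walks, as is done for graph zeta functions [2] and quantum graphs [18]. The idea of reading a graph from arithmetically independent edge lengths is due to Gutkin and Smilansky [15]. We repeat lengths so that exactly one binary choice per variable remains open.

For bounded treewidth, each variable is hidden in a Cai–Fürer–Immerman graph [5]. The new ingredient is a gadget that can be attached to three such graphs exactly if their hidden bits satisfy a given non-linear constraint. Three variables suffice to verify the gadget, yet it reveals nothing further about the bits.

## 2 Preliminaries and Conventions

Graphs are finite, simple, non-empty, and uncoloured unless stated otherwise. We write $[n]=\{1,\dots,n\}$, and $P_a$ is the path on $a$ vertices. If $G$ has adjacency matrix $A$, then $\chi_G(\lambda)=\det(\lambda I-A)$. Polynomials are given as lists of all their coefficients. We count $K_1$ and $K_2$ among the cycles, so that Newton's identities translate between cycle counts and $\chi_G$.

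Fix $k\ge2$. For $\bar u\in V(G)^k$, let $\bar u[i/w]$ arise by replacing the $i$-th entry with $w$. A colouring $\kappa$ of $V(G)^k$ is *stable* if $\kappa(\bar u)$ determines the equalities and adjacencies within $\bar u$, as well as the multiset

$$\{\!\!\{(\kappa(\bar u[1/w]),\dots,\kappa(\bar u[k/w])) : w\in V(G)\}\!\!\}.\tag{1}$$

Its *table* has one row for each colour that occurs. The row lists these data, with (1) written out in full.

The Weisfeiler–Leman algorithm first colours tuples by their equalities and adjacencies. It then refines by (1), naming colours by lexicographic rank, until the colouring is stable. We let $\mathrm{WL}_k(G)$ be the final table. Two graphs have the same table if and only if they are $\mathsf C^{k+1}$-equivalent [5]. We use two standard observations.

- **(W1)** $\mathrm{WL}_k(G)$ is computable in polynomial time from the table of any stable colouring of $G$. Indeed, the colour of a tuple in each round depends only on its row, so the algorithm can be run on the rows.
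- **(W2)** Given $\mathrm{WL}_k(G)$ and an $\mathsf L^3$-sentence, one can decide in polynomial time whether $G$ satisfies the sentence. For every subformula $\vartheta$ with at most two free variables and all $i,j\in[k]$, one computes row by row whether $\vartheta(u_i,u_j)$ holds. Quantifiers are evaluated using (1).

An instance $\varphi$ of **OneInThree** is a non-empty set of *clauses*, each a triple of distinct variables. Every variable occurs in some clause. A *solution* is an assignment that makes exactly one variable in every clause true. We need the following form of the familiar NP-hardness of this problem [25].

**Lemma 4.** *From a circuit, one can compute in polynomial time an instance of OneInThree whose solutions are in bijection with the accepted inputs. The bijection is computable in polynomial time in both directions.*

*Proof.* We may assume that all gates are binary NOR gates and that every input feeds a gate. For a gate $z=\mathrm{NOR}(x,y)$, take the clauses $(x,z,p)$, $(y,z,q)$, $(p,q,r)$ with fresh $p,q,r$. Each assignment to $x,y$ has exactly one satisfying extension, and in it $z$ has the correct value. For the output $o$, add $(o,a,b)$, $(o,b,c)$, $(o,a,c)$ with fresh $a,b,c$. These clauses force $o=1$ and $a=b=c=0$. ∎

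## 3 From Encodings to Hardness

In this section, $\mathrm{inv}$ is $\chi$ or $\mathrm{WL}_k$.

**Definition 5.** The invariant *encodes OneInThree* if one can compute in polynomial time

1. from an instance $\varphi$, a string $y_\varphi$;
2. from $\varphi$ and a solution $s$, a graph $G_{\varphi,s}$ with invariant $y_\varphi$, such that distinct solutions give non-isomorphic graphs;
3. from $\varphi$ and any graph $H$ with invariant $y_\varphi$, a solution $s$ with $H\cong G_{\varphi,s}$.

**Lemma 6.** *Suppose that $\mathrm{inv}$ encodes OneInThree. Then Rec(inv) is NP-complete, and Ident(inv) is coNP-hard already on the graphs $G_{\varphi,s}$. Moreover, the relation $\mathrm{inv}(G)=\mathrm{inv}(H)$ has a polynomial-time canonical form if and only if a selector exists.*

*Proof.* The order of a graph is at most the length of its invariant, so Rec(inv) is in NP. The map $\varphi\mapsto y_\varphi$ shows hardness.

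Given a circuit $Q(x)$, let $Q'(b,x)$ accept the all-zero input and all $(1,x)$ such that $Q$ accepts $x$. Lemma 4 turns $Q'$ and the all-zero input into an instance $\varphi$ with a solution $s$. The graph $G_{\varphi,s}$ is identified if and only if $s$ is the only solution, that is, if and only if $Q$ is unsatisfiable.

Suppose that a canonical form exists. Given a circuit and an accepted input, compute $\varphi$, $s$, and the canonical form of $G_{\varphi,s}$. This graph depends only on the circuit. Decoding it to an accepted input gives a selector.

Conversely, from $\mathrm{inv}(G)$ one can compute a circuit that accepts exactly the adjacency matrices with this invariant. Applying a selector to this circuit and $G$ gives a canonical form. ∎

## 4 Cycles

**Proposition 7.** *The characteristic polynomial encodes OneInThree. The graphs $G_{\varphi,s}$ are planar and have maximum degree three.*

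Theorem 1 follows by Lemma 6. For membership in coNP, guess a cospectral graph and test isomorphism with Luks's algorithm for graphs of bounded degree [21].

### 4.1 Necklaces

Consider a cyclic word $a_1\dots a_{2j}$ of integers $a_i\ge2$, where $j\ge2$. Declare either the odd or the even positions *doubled* and the others *single*. Take one copy of $P_{a_i}$ for a single position and two copies for a doubled position. These copies form a *segment* with *label* $a_i$. Join the last vertex of every copy to the first vertex of every copy at the next position. We call the result a *necklace*. It is planar, and its degrees are two and three.

Consider the automorphism that swaps the two copies in all doubled segments. On antisymmetric vectors, the adjacency matrix acts as that of a disjoint union of paths, one for each doubled segment. On symmetric vectors, it acts as that of a weighted cycle, with weight $\sqrt2$ between segments and weight $1$ elsewhere. Hence the characteristic polynomial of the necklace is

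$$\psi\cdot\prod_{i\text{ doubled}}\chi_{P_{a_i}},\tag{2}$$

where $\psi\in\mathbb Z[\lambda]$ does not depend on which positions are doubled.

Let $\varphi$ have $g$ clauses. Every clause gets two *clause labels* $c,\bar c$. Every occurrence of a variable in that clause gets two *private labels* $p,q$ and the block

$$p\;p\;c\;q\;q\;\bar c.$$

The word of a variable is the cyclic concatenation of its blocks. For an assignment $s$, let $G_{\varphi,s}$ be the disjoint union of the necklaces of these words, where the odd positions are doubled exactly for the true variables.

A true variable doubles its segments $c$, and a false variable doubles its segments $\bar c$. So $s$ is a solution if and only if every label $a$ occurs $\sigma_a$ times single and $h_a$ times doubled, where

$$(\sigma_c,h_c)=(2,1),\qquad(\sigma_{\bar c},h_{\bar c})=(1,2),\qquad(\sigma_p,h_p)=(1,1)\ \text{ for private }p.$$

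Let $G_0$ be the graph of the all-false assignment, and put

$$y_\varphi=\chi_{G_0}\cdot\prod_{\text{clauses}}\chi_{P_c}/\chi_{P_{\bar c}}.\tag{3}$$

By (2), this is a polynomial of degree $\sum_a(\sigma_a+2h_a)a$. It is the characteristic polynomial of $G_{\varphi,s}$ for every solution $s$.

It remains to give the $8g$ labels numerical values. Set

$$N=\sum_a(\sigma_a+2h_a)=27g,\qquad M=6(8g)^6+1,\qquad \beta_i=\sum_{j=1}^6 i^jM^j,$$

$$K=2N,\qquad w=K\beta_{8g},\qquad L=20Nw.$$

The $i$-th label is $L+K\beta_i$. All labels lie in $[L,L+w]$ and are polynomial in $g$. They have the following property.

> **(∗)** Distinct multisets of at most six labels have sums that differ by at least $K$.

Indeed, all sums are multiples of $K$. A sum determines the number of labels because $6w<L$. The base-$M$ digits of $\sum\beta_i$ then give the first six power sums of the indices, and these determine the multiset.

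### 4.2 Closed Walks

For a graph $H$ on $n$ vertices, put
$$D_H(z)=z^n\chi_H(z+z^{-1})=\det((1+z^2)I-zA).$$

Suppose that all degrees of $H$ are two or three, and call the vertices of degree three *branch vertices*. Define the power series

$$t=\frac{1-z^2}{1-2z^2},\qquad r=t-1=\frac{z^2}{1-2z^2}.$$

Both have non-negative coefficients. We consider directed closed walks up to rotation that reverse direction only at branch vertices. The *weight* of such a walk has a factor $z$ for each step, a factor $r$ for each reversal, and a factor $t$ for each other passage through a branch vertex. If the walk is the $j$-fold repetition of a primitive walk, its weight is divided by $j$. Let $\Lambda_H(z)$ be the sum of all weights.

**Lemma 8.** *If $H$ has $n_3$ branch vertices, then $D_H=(1-2z^2)^{n_3}(1-z^2)^{-3n_3/2}\exp(-\Lambda_H)$.*

*Proof.* Let $S$ be the incidence matrix between directed edges and their tails. Let $J$ be the permutation matrix that reverses directed edges, and let $\Delta$ be the degree matrix. Then $S^TS=\Delta$ and $S^TJS=A$. The diagonal matrix $\Theta=(1-z^2)(I-z^2(\Delta-I))^{-1}$ has entry $1$ at vertices of degree two and $t$ at branch vertices.

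For $W=z(JS\Theta S^T-J)$, we therefore have
$$\Lambda_H=\sum_{j\ge1}\operatorname{tr}(W^j)/j=-\log\det(I-W).$$
Now $\det(I+zJ)=(1-z^2)^{|E|}$ and $(I+zJ)^{-1}=(I-zJ)/(1-z^2)$. The identity $\det(I-XY)=\det(I-YX)$ gives

$$\det(I-W)=(1-z^2)^{|E|}\det\Big(I-\frac{\Theta(zA-z^2\Delta)}{1-z^2}\Big)=\frac{(1-z^2)^{|E|}\,D_H}{\det(I-z^2(\Delta-I))}.$$

The claim follows because $|E|$ exceeds the number of vertices of degree two by $3n_3/2$. ∎

A *thread* is a path between two branch vertices, possibly equal, whose inner vertices have degree two. Its length is its number of edges. In a necklace, a single segment with label $a$ gives one thread of length $a-1$. A doubled segment gives two parallel threads of length $a+1$.

### 4.3 Recovering the Necklaces

*Proof of Proposition 7.* Let $H$ be any graph with $\chi_H=y_\varphi$. We show in five steps that $H\cong G_{\varphi,s}$ for a solution $s$. Since $D_{P_a}=(1-z^{2a+2})/(1-z^2)$, equation (3) reads

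$$D_H=D_{G_0}\prod_{\text{clauses}}\frac{1-z^{2c+2}}{1-z^{2\bar c+2}}.\tag{4}$$

**Step 1: Degrees.** For any graph with degrees $d_v$ and with $c_4$ four-cycles, the coefficients of $z^2/2$ and $z^4/4$ in $-\log D$ are

$$\operatorname{tr}A^2-2n=\sum_v(d_v-2),\qquad \operatorname{tr}A^4-4\operatorname{tr}A^2+2n=\sum_v(2d_v^2-5d_v+2)+8c_4.$$

By (4), these numbers agree for $H$ and $G_0$. The second minus five times the first is $2\sum_v(d_v-2)(d_v-3)+8c_4$. This vanishes for $G_0$, and all its terms are non-negative. So all degrees of $H$ are two or three. By the first number, $H$ has $18g$ branch vertices, as $G_0$ does, and hence $N$ threads. Lemma 8 now gives

$$\Lambda_H=\Lambda_{G_0}+\sum_{\text{clauses}}\big(\log(1-z^{2\bar c+2})-\log(1-z^{2c+2})\big).\tag{5}$$

**Step 2: Approximate lengths.** The right-hand side of (5) has no term of degree below $2L+2$, and there is no cancellation in $\Lambda_H$. Walking back and forth along a thread of length $\ell$ has weight $r^2z^{2\ell}=z^{2\ell+4}+\cdots$. So every thread of $H$ has length at least $L-1$. Likewise, every cycle has length at least $2L+2$.

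We have $|E(H)|=\deg y_\varphi+9g\le N(L+w+1)$. This exceeds $N(L-1)$ by at most $L/10$. Therefore every thread has length at most $1.1L$, no thread is closed, and no component is a cycle. In particular, every walk counted by $\Lambda_H$ is a cyclic sequence of at least two whole threads.

**Step 3: Exact lengths.** Below degree $3L-3$, only walks with two threads contribute. A thread of length $\ell$ contributes $r^2z^{2\ell}$. A pair of parallel threads of lengths $\ell,\ell'$ contributes $2t^2z^{\ell+\ell'}$.

Multiply (5) by $(1-2z^2)^2$ and write $u=z^2$. All these contributions become polynomials of degree less than $3L-3$ in $z$. In $G_0$, a single segment with label $a$ gives $u^{a+1}$, and a doubled one gives $u^{a+1}(2-4u+4u^2)$. The difference is $u^{a+1}(1-2u)^2$, which is exactly the contribution of $-\log(1-z^{2a+2})$ in this range. Hence

$$\sum_{\text{threads }e\text{ of }H}u^{\ell_e+2}+2(1-u)^2\sum_jb_ju^j=\sum_au^{a+1}\big(\sigma_a+2h_a-4h_au+4h_au^2\big),\tag{6}$$

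where $b_j$ counts the parallel pairs in $H$ of total length $2j$. Comparing odd powers of $z$ shows that there are no pairs of odd total length.

The right-hand side of (6) has positive coefficients only at the exponents $a+1$ and $a+3$. Thus $b_{j+1}-2b_j+b_{j-1}\le0$ unless $j\in\{a,a+2\}$ for a label $a$. For consecutive labels $a<a'$, the sequence $(b_j)$ is therefore non-negative and concave on $[a+2,a']$.

There are at most $N$ parallel pairs, while this interval has at least $K-3>N$ interior points. So the sequence has an interior zero and vanishes on the whole interval. The same argument applies to the two unbounded intervals. Consequently, $b_j=0$ unless $j=a+1$ for a label $a$.

Fix $a$ and put $b=b_{a+1}$. By (6), the numbers of threads of lengths $a-1$, $a$, and $a+1$ are

$$\sigma_a+2h_a-2b,\qquad 4(b-h_a),\qquad 4h_a-2b,$$

and every thread has one of these lengths for some label. In particular, $b\ge h_a$. By (∗), a parallel pair of total length $2a+2$ consists of two threads of length $a+1$. If $b>h_a$, there would be at least two such pairs but at most $2h_a-2\le2$ such threads. Hence $b=h_a$. If $h_a=2$, the two pairs are disjoint, since three parallel threads would form three pairs.

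We have found $\sum_ah_a=9g$ disjoint parallel pairs. No branch vertex lies on two of them, so they cover all $18g$ branch vertices. It follows that $H$ is a disjoint union of necklaces in which each label $a$ occurs $\sigma_a$ times single and $h_a$ times doubled.

**Step 4: Short walks.** The *content* of a walk is the multiset of the labels of its threads. Let $X$ be a multiset of at most six labels, not all equal. We claim that $H$ has a walk with content $X$ if and only if $G_0$ has one.

Multiply (5) by $(1-2z^2)^6$. A walk with at most six threads and label sum $\Sigma$ now contributes a polynomial with exponents in $[\Sigma-6,\Sigma+18]$. By (∗), these intervals are disjoint for distinct contents. Longer walks contribute only from degree $7(L-1)$ on, which lies beyond all the intervals. A term $z^{j(2a+2)}$ of a logarithm contributes within the interval for $2j$ copies of $a$ if $j\le3$, and beyond all intervals otherwise.

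So the walks with content $X$ have the same total weight in $H$ and $G_0$. Weights are non-zero and have non-negative coefficients, which proves the claim.

**Step 5: The words.** Two distinct labels $a,a'$ occur on adjacent segments if and only if some walk has content $\{\!\!\{a,a,a',a'\}\!\!\}$. Hence distinct private labels are never adjacent in $H$.

Consider a segment of $G_0$ with a clause label $a$. Its neighbours have distinct private labels $p,q$. Then $G_0$, and hence $H$, has a walk with content $\{\!\!\{p,p,a,a,q,q\}\!\!\}$. In $H$, this closed walk must pass from $p$ to $q$ and back, each time through a thread labelled $a$. It has only two such steps. So $H$ has a segment $a$ whose neighbours are labelled $p$ and $q$.

The three segments $a$ of $G_0$ have distinct pairs $\{p,q\}$. We have thus determined the neighbours of all clause segments of $H$. For a private label $p$, exactly two of the four ends of its two segments meet clause segments. The other two ends must meet each other. A segment is not adjacent to itself, so the two segments labelled $p$ are consecutive.

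The words of $H$ are therefore those of $G_0$, up to rotation and reflection. Hence $H\cong G_{\varphi,s}$ for an assignment $s$, and $s$ is a solution by Step 3. The private labels identify the necklace of each variable, and the doubled clause labels give its value. So $s$ is determined by the isomorphism type of $H$ and is computable in polynomial time. ∎

## 5 Bounded Treewidth

**Proposition 9.** *For every fixed $k\ge2$, the invariant $\mathrm{WL}_k$ encodes OneInThree. Moreover, one can compute in polynomial time an $\mathsf L^3$-sentence $\Psi_\varphi$ whose models are, up to isomorphism, exactly the graphs $G_{\varphi,s}$. From any model, $s$ is computable in polynomial time.*

Fix an odd $m>3(k+1)$. We call the elements of $[m]$ *sites* and those of $[m]^3$ *nodes*. All arithmetic is in $\mathbb F_2$, and Boolean functions are identified with multilinear polynomials. Let $f\colon\mathbb F_2^3\to\mathbb F_2$ vanish exactly on the triples with a single $1$.

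The idea is to split the value of each variable into $m$ shares, one per site. A clause is satisfied if and only if the values of $f$ on all triples of shares sum to zero. A flow between the nodes certifies this sum locally. The flow could betray the shares, so we hide it by adding an arbitrary flow around each triangle of nodes.

### 5.1 The Scaffold and Its Markings

There are two kinds of *coordinates*. A *wire* is a pair $(x,e)$ of a variable and a set of two sites. A *mask* is a pair $(C,\tau)$ of a clause and a set of three nodes. For a site $v$, a clause $C=(x_1,x_2,x_3)$, a node $p=(v_1,v_2,v_3)$, and a set $\sigma$ of one, two, or three nodes, put

$$W(x,v)=\{(x,e):v\in e\},\qquad W(C,p)=\bigcup_{j=1}^3W(x_j,v_j),$$

$$W(C,\sigma)=\bigcap_{p\in\sigma}W(C,p),\qquad M(C,\sigma)=\{(C,\tau):\sigma\subseteq\tau\}.$$

The vertex set of the *scaffold* is the disjoint union of the *fibres* $\mathbb F_2^I$ for the index sets $I$ below. We name a fibre by its index set. The table also defines when a fibre is *visible* from a set $S$ of sites.

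| Index set | Visible from $S$ if |
|---|---|
| $\{(x,e)\}$ | $e\cap S\ne\emptyset$ |
| $W(x,v)$ | $v\in S$ |
| $I(C,\sigma)=W(C,\sigma)\cup M(C,\sigma)$ | $\sigma\cap S^3\ne\emptyset$ |

Whenever $I'\subsetneq I$ are index sets, every vector in $\mathbb F_2^I$ is adjacent to its restriction in $\mathbb F_2^{I'}$. The fibres have constant size, and their number is linear in the size of $\varphi$.

Every coordinate $c$ lies in a least index set $I_c$. It is $\{c\}$ for a wire and $I(C,\tau)$ for a mask $(C,\tau)$. If $c$ occurs in a fibre visible from $S$, then $I_c$ is visible from $S$.

A *flip* adds $1$ to one wire, in all fibres that contain it. A *shear* adds a function of the wires $W(C,\tau)$ to the mask $(C,\tau)$, in all fibres that contain this mask. Both are automorphisms of the scaffold. We call their compositions *gauge transformations*.

**Lemma 10.** *Every fibre-preserving automorphism of the part of the scaffold visible from $S$ is the restriction of a gauge transformation.*

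*Proof.* After composing with flips, the automorphism fixes the visible fibres $I_c$ of wires pointwise. It then preserves all wire coordinates. On each visible fibre $I_c$ of a mask, it therefore acts as a shear. After undoing these shears, it preserves all coordinates. ∎

**Definition 11.** An *$S$-marking* is a set of *marked* vertices in those fibres $W(x,v)$, and $I(C,\sigma)$ with $|\sigma|=2$, that are visible from $S$. Its indicator functions on these fibres must have the form

$$A_{x,v}(a)=\alpha_{x,v}+\sum_{c\in W(x,v)}a_c,\qquad \Gamma_{C,\sigma}(a)=\gamma_{C,\sigma}(a)+\sum_{c\in M(C,\sigma)}a_c,\tag{7}$$

where $\alpha_{x,v}$ is a constant and $\gamma_{C,\sigma}$ depends only on the wires $W(C,\sigma)$. In addition, for every clause $C=(x_1,x_2,x_3)$ and node $p=(v_1,v_2,v_3)\in S^3$, we require

$$\sum_{q\ne p}\Gamma_{C,\{p,q\}}=f(A_{x_1,v_1},A_{x_2,v_2},A_{x_3,v_3})\quad\text{on the fibre }I(C,\{p\}).\tag{8}$$

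An $[m]$-marking is called *full*. Its *assignment* is $s(x)=\sum_v\alpha_{x,v}$.

Every mask in (8) occurs twice, so we may replace $\Gamma$ by $\gamma$ there. Gauge transformations map $S$-markings to $S$-markings. They preserve the assignment of a full marking, since a flip changes two constants of the same variable.

### 5.2 Existence and Uniqueness of Markings

**Lemma 12.** *The assignment of a full marking is a solution. From a solution, one can compute in polynomial time a full marking with this assignment. For $S\ne[m]$, one can compute an $S$-marking in polynomial time from $\varphi$ alone.*

*Proof.* Choose any constants $\alpha_{x,v}$ and let $s$ be their assignment. Every wire has two sites, so $\sum_vA_{x,v}=s(x)$ identically. Fix a clause $C$ and write $f_p$ for the right-hand side of (8). The function $f$ is affine in each argument and $m$ is odd. Hence

$$\sum_{p\in[m]^3}f_p=f(s(x_1),s(x_2),s(x_3)).\tag{9}$$

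The left-hand sides of (8) sum to zero over all nodes. This proves the first claim.

For the other claims, we construct $\gamma$ one monomial at a time. Let $\lambda$ be a monomial that occurs in some $f_p$. Choose a node $o$ such that $W(C,o)$ contains the wires of $\lambda$. For every $p\ne o$ such that $\lambda$ occurs in $f_p$, add $\lambda$ to $\gamma_{C,\{o,p\}}$.

The coefficients of $\lambda$ in (8) now agree at every $p\ne o$. By (9), they also agree at $o$, unless $\lambda=1$ and $s$ violates $C$. So a solution $s$ gives a full marking. If $S\ne[m]$, take any $s$ and choose $o\notin S^3$ for $\lambda=1$. ∎

The next lemma is the reason why the assignment stays hidden. Its proof applies the usual coning argument for the chain complex of a simplex to each monomial separately.

**Lemma 13.** *Let $S\subseteq T\subseteq[m]$, and let $\mu,\mu'$ be $T$-markings that agree on the fibres visible from $S$. If $T=[m]$, assume that they have the same assignment. Then some gauge transformation maps $\mu$ to $\mu'$ and fixes every vertex visible from $S$.*

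*Proof.* We may assume $S\ne[m]$. We will only flip wires $(x,e)$ with $e\cap S=\emptyset$ and shear masks $(C,\tau)$ with $\tau\cap S^3=\emptyset$. These coordinates do not occur in fibres visible from $S$.

Choose a site $v_0\notin S$, outside $T$ if possible. Whenever $\alpha_{x,v}\ne\alpha'_{x,v}$ for some $v\in T\setminus\{v_0\}$, flip the wire $(x,\{v_0,v\})$. Afterwards the constants agree at all sites of $T\setminus\{v_0\}$. If $v_0\in T$, then $T=[m]$, and they agree at $v_0$ because the assignments are equal.

Now fix a clause $C$. For pairs $\sigma$ that meet $T^3$, put $\zeta_\sigma=\gamma_{C,\sigma}+\gamma'_{C,\sigma}$. This is zero if $\sigma$ meets $S^3$. The right-hand sides of (8) now coincide for both markings, so

$$\sum_{q\ne p}\zeta_{\{p,q\}}=0\qquad\text{for all }p\in T^3.$$

Let $\lambda$ be a monomial that occurs in some $\zeta_\sigma$. Let $U$ be the set of nodes $p\notin S^3$ such that $W(C,p)$ contains the wires of $\lambda$. The pairs $\sigma$ for which $\lambda$ occurs in $\zeta_\sigma$ form a graph on $U$. In this graph, every node of $U\cap T^3$ has even degree.

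Choose $o\in U$, outside $T^3$ if possible. For every edge $\{p,q\}$ that avoids $o$, shear the mask $(C,\{o,p,q\})$ by $\lambda$. This removes $\lambda$ from all pairs that avoid $o$. On a pair $\{o,p\}\subseteq U$ that meets $T^3$, the new coefficient of $\lambda$ is the parity of the original degree of $p$. By the choice of $o$, we have $p\in T^3$, so this coefficient is zero too.

Other monomials are unaffected. Treating all monomials and clauses in turn proves the lemma. ∎

### 5.3 Verification with Three Variables

Number the fibres $1,\dots,\ell$. For a full marking $\mu$, we obtain an uncoloured graph $G(\mu)$ from the scaffold as follows. Add a path $b_0b_1\dots b_{\ell+1}$, a hub adjacent to all $b_j$, and a leaf adjacent to the hub. Join $b_j$ to all vertices of the $j$-th fibre for $j\in[\ell]$, and join $b_{\ell+1}$ to all marked vertices.

The leaf is the only vertex of degree one, and $b_0$ is the only neighbour of the hub of degree two. Each $b_j$ is determined by its distance from $b_0$ within the neighbourhood of the hub. Thus the added vertices, the fibres, and the marked set are defined by $\mathsf L^3$-formulas of polynomial size.

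For a solution $s$, let $G_{\varphi,s}=G(\mu)$ for the marking $\mu$ from Lemma 12. An isomorphism $G(\mu)\to G(\mu')$ preserves fibres and marks. By Lemma 10, and by Lemma 13 with $S=\emptyset$,

$$G(\mu)\cong G(\mu')\iff\mu\text{ and }\mu'\text{ have the same assignment.}\tag{10}$$

**Lemma 14.** *One can compute in polynomial time an $\mathsf L^3$-sentence $\Psi_\varphi$ whose models are, up to isomorphism, the graphs $G(\mu)$ for full markings $\mu$. From a model, one can compute such a $\mu$ in polynomial time.*

*Proof.* The sentence first says that the above formulas define distinct single vertices with the prescribed edges among them. It says that every other vertex lies in exactly one fibre, and that the hub and the leaf have no further neighbours. It then states the following conditions.

1. All fibres are non-empty. For $I'\subsetneq I$, each vertex of fibre $I$ has exactly one neighbour in fibre $I'$, its *projection*. Projections compose, and there are no other edges within or between fibres.

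We regard a vertex as its own projection to its fibre. Two vertices of fibre $I$ *agree at* $c\in I$ if they have the same projection to $I_c$.

2. Every vertex of $I_c$ has exactly one *partner*, that is, another vertex of $I_c$ that agrees with it at all coordinates except $c$.
3. Vertices of one fibre that agree at all coordinates are equal.
4. For every vertex and every wire $c$ of its fibre, some vertex of that fibre disagrees with it at $c$ and agrees at all other wires. For every mask $c$ of the fibre, some vertex disagrees with it at $c$ and agrees at all other coordinates.
5. Marks occur only in the fibres named in Definition 11. In $W(x,v)$, two vertices that disagree at exactly one coordinate have different marks. The same holds in $I(C,\sigma)$ with $|\sigma|=2$ if that coordinate is a mask.
6. The marks of the projections of every vertex of $I(C,\{p\})$ satisfy (8).

Agreement of two vertices is expressed using a third variable. By reusing variables, all conditions are expressible in $\mathsf L^3$ with polynomial size. They hold in every $G(\mu)$.

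Conversely, take a model. In every pair of partners, name one vertex $0$ and the other $1$. Assign to a vertex of fibre $I$ the vector in $\mathbb F_2^I$ whose entry at $c$ is the name of its projection to $I_c$. By condition 1, projections become restrictions.

Two vertices with the same vector agree at all wires. For a mask $c$, their projections to $I_c$ are then equal or partners. These projections have the same name, so they are equal. By condition 3, the assignment of vectors is injective. By condition 4, it is surjective: first adjust the wires and then the masks.

The fibres therefore form the scaffold. Conditions 5 and 6 give (7) and (8). ∎

### 5.4 Computing the Invariant without a Solution

**Lemma 15.** *There is a polynomial-time algorithm that, given $\varphi$, outputs a string equal to $\mathrm{WL}_k(G(\mu))$ for every full marking $\mu$.*

If $\varphi$ has no solution, nothing is claimed about the output.

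*Proof.* Treat each vertex added in Section 5.3 as a fibre of its own that is visible from every set. For each fibre $F$, fix a set $S(F)$ of at most three sites from which it is visible. For a $k$-tuple $\bar u$, let $S(\bar u)$ be the union of these sets over the fibres of its entries.

For a marking $\mu$ defined at least on the fibres visible from $S$, let $G_S(\mu)$ be the graph on these fibres with the edges described above, coloured by fibres. Define

$$\kappa_\mu(\bar u)=\text{the isomorphism type of }\big(G_{S(\bar u)}(\mu),\bar u\big).$$

This colour determines the equalities and adjacencies within $\bar u$, and the fibres of its entries.

Fix a fibre $F$, and put $S=S(\bar u)$ and $T=S\cup S(F)$. Then $|T|\le3(k+1)<m$. Let $\mu,\mu'$ be any $T$-markings with $\kappa_\mu(\bar u)=\kappa_{\mu'}(\bar u')$. By Lemma 10, a gauge transformation maps $\bar u$ to $\bar u'$ and makes $\mu$ agree with $\mu'$ on the fibres visible from $S$. Lemma 13 then gives

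$$(G_T(\mu),\bar u)\cong(G_T(\mu'),\bar u').$$

For $w\in F$, we have $S(\bar u[i/w])\subseteq T$. Hence the part of the multiset (1) that comes from $w\in F$ depends only on $F$ and the colour of $\bar u$. It does not depend on the marking.

Moreover, for $T\ne[m]$, any two $T$-markings are related by a gauge transformation, by Lemma 13 with $S=\emptyset$. So the same colours occur for all full markings. It follows that $\kappa_\mu$ is a stable colouring of $G(\mu)$ whose table is independent of the full marking $\mu$.

To compute this table, construct one $T$-marking for each $T\ne[m]$ by Lemma 12. For every tuple $\bar u$ and fibre $F$, use the marking for $T=S(\bar u)\cup S(F)$ to find the colours of $\bar u$ and of all $\bar u[i/w]$ with $w\in F$. Since all $T$-markings are related by gauge transformations, this produces every part of every row.

Comparing two colours is an isomorphism test for graphs with colour classes of bounded size, which takes polynomial time [11]. Finally, apply (W1). ∎

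*Proof of Proposition 9.* Run the algorithm of Lemma 15, and then the evaluation procedure of (W2) on its output and $\Psi_\varphi$. If the procedure accepts, let $y_\varphi$ be this output. Otherwise, let $y_\varphi$ be a fixed string that is not the invariant of any graph.

If $s$ is a solution, then the output is $\mathrm{WL}_k(G_{\varphi,s})$ and the procedure accepts. Conversely, if $\mathrm{WL}_k(H)=y_\varphi$, then the procedure has accepted the table of $H$, so $H$ satisfies $\Psi_\varphi$. Lemmas 12 and 14 together with (10) give the remaining claims. ∎

*Proof of Theorem 2.* The first assertion follows from Proposition 9 and Lemma 6. For the second, consider the graph $G_{\varphi,s}$ in the proof of Lemma 6. If $s$ is the only solution, then $\Psi_\varphi$ defines this graph up to isomorphism. Otherwise, $\mathrm{WL}_k$ does not identify it. ∎

*Proof of Theorem 3.* For cospectrality and $\mathsf C^k$-equivalence, apply Lemma 6 to $\chi$ and $\mathrm{WL}_{k-1}$.

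For $\mathsf L^k$-equivalence, use the graphs $G_{\varphi,s}$ constructed for $\mathrm{WL}_{k-1}$. For a fixed $\varphi$, they are $\mathsf C^k$-equivalent and hence $\mathsf L^k$-equivalent. Their common canonical form satisfies $\Psi_\varphi$, so it can be decoded to a solution. As in Lemma 6, this gives a selector.

Given a selector, every satisfiable circuit has exactly one accepted input that the selector maps to itself. Guessing this input shows $\mathsf{NP}=\mathsf{UP}$. It also gives a single-valued nondeterministic polynomial-time function that outputs a satisfying assignment for every satisfiable formula. By [16], the existence of such a function collapses the polynomial hierarchy to its second level. ∎

## 6 Conclusion

Knowing all homomorphism counts from cycles, or from graphs of treewidth at most $k\ge2$, does not make reconstruction tractable. Deciding existence, deciding uniqueness, and choosing a canonical preimage are all hard. Since the encodings are bijective, counting the preimages up to isomorphism is #P-hard as well. We leave the following questions open.

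- The graphs in Theorem 1 are disconnected. Does the theorem hold for connected graphs, for regular graphs, or for trees?
- Are the two identification problems in coNP on all graphs? The obvious certificate requires a proof of non-isomorphism.
- For $k=2$, a table lists the intersection numbers of a coherent configuration. Ours have many fibres. Is realisability already NP-hard for association schemes?
- Theorem 3 rules out one route to a logic for the $\mathsf C^k$-invariant polynomial-time properties. Is there such a logic nonetheless?

## References

1. V. Arvind, J. Köbler, G. Rattan, O. Verbitsky. Graph isomorphism, color refinement, and compactness. *Comput. Complexity* 26, 2017.
2. L. Bartholdi. Counting paths in graphs. *Enseign. Math.* 45, 1999.
3. A. Blass, Y. Gurevich. Equivalence relations, invariants, and normal forms. *SIAM J. Comput.* 13, 1984.
4. J. Böker, L. Härtel, N. Runde, T. Seppelt, C. Standke. The complexity of homomorphism reconstructibility. *STACS*, 2024. arXiv:2310.09009.
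5. J.-Y. Cai, M. Fürer, N. Immerman. An optimal lower bound on the number of variables for graph identification. *Combinatorica* 12, 1992.
6. E. R. van Dam, W. H. Haemers. Which graphs are determined by their spectrum? *Linear Algebra Appl.* 373, 2003.
7. H. Dell, M. Grohe, G. Rattan. Lovász meets Weisfeiler and Leman. *ICALP*, 2018.
8. Z. Dvořák. On recognizing graphs by numbers of homomorphisms. *J. Graph Theory* 64, 2010.
9. L. Fortnow, J. A. Grochow. Complexity classes of equivalence problems revisited. *Inform. Comput.* 209, 2011.
10. F. Fuhlbrück, J. Köbler, O. Verbitsky. Identifiability of graphs with small color classes by the Weisfeiler–Leman algorithm. *SIAM J. Discrete Math.* 35, 2021.
11. M. Furst, J. Hopcroft, E. Luks. Polynomial-time algorithms for permutation groups. *FOCS*, 1980.
12. T. Gervens, M. Grohe, L. Härtel, P. da Silva Fonseca. The complexity of homomorphism reconstruction revisited. arXiv:2602.12780, 2026.
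13. M. Grohe. Finite variable logics in descriptive complexity theory. *Bull. Symbolic Logic* 4, 1998.
14. M. Grohe. Large finite structures with few $L^k$-types. *Inform. Comput.* 179, 2002.
15. B. Gutkin, U. Smilansky. Can one hear the shape of a graph? *J. Phys. A* 34, 2001.
16. L. A. Hemaspaandra, A. V. Naik, M. Ogihara, A. L. Selman. Computing solutions uniquely collapses the polynomial hierarchy. *SIAM J. Comput.* 25, 1996.
17. S. Kiefer, P. Schweitzer, E. Selman. Graphs identified by logics with counting. *MFCS*, 2015.
18. T. Kottos, U. Smilansky. Periodic orbit theory and spectral statistics for quantum graphs. *Ann. Physics* 274, 1999.
19. I. Koval, M. Kwan. Exponentially many graphs are determined by their spectrum. *Q. J. Math.* 75, 2024.
20. M. Lichter, S. Raßmann, P. Schweitzer. Computational complexity of the Weisfeiler–Leman dimension. *CSL*, 2025.
21. E. M. Luks. Isomorphism of graphs of bounded valence can be tested in polynomial time. *J. Comput. System Sci.* 25, 1982.
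22. OpenAI. The complexity of identifying a graph by Weisfeiler–Leman refinement. Preprint, github.com/openai/math, September 2026.
23. M. Otto. *Bounded Variable Logics and Counting.* Lecture Notes in Logic 9, Springer, 1997.
24. M. Otto. Canonization for two variables and puzzles on the square. *Ann. Pure Appl. Logic* 85, 1997.
25. T. J. Schaefer. The complexity of satisfiability problems. *STOC*, 1978.
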